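\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cal}{\mathsf{C}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KR}[1]{\ensuremath{(\mathrm{KR}_{#1})}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\modop}{\heartsuit}
\renewcommand{\phi}{\varphi}

\begin{document}

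\title{Strongly Complete Logics for Arbitrary Set Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurz and Rosick\'y proved that a set functor has a sound and strongly complete modal logic if it preserves finite sets and weakly preserves cofiltered limits. We remove both hypotheses and determine the exact cost of doing so. Formulas remain finite, while rules may have infinitely many premises, which is unavoidable.

Part I proves that one-step rules are strongly complete for every set functor. For a finitary functor, a single set of rules serves for all sets of variables.

Part II proves that such a set of rules exists for every set functor if and only if Vop\v{e}nka's principle holds. The principle is still needed if one retains either preservation of finite sets or weak preservation of cofiltered limits of finite sets. For accessible functors the exact requirement is a $\delta$-strongly compact cardinal for every $\delta$.

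Part III assumes that no inner model has a measurable cardinal. For a functor with natural supports, the logic of all predicate liftings then has a strongly complete set of rules exactly if the functor is finitary or has both of the above properties.
\end{abstract}

\keywords{coalgebras, modal logic, strong completeness, one-step rules, Vop\v{e}nka's principle}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper asks whether every set functor has a strongly complete modal logic. The answer comes in three parts, which we describe first.

\medskip\noindent Part I is about proof rules. It sets up a calculus of one-step rules for an arbitrary functor and reduces the question to a compactness property. That property is then proved for all finitary functors.

\medskip\noindent Part II contains the main theorem: every set functor has a strongly complete logic, given by a set of rules, if and only if Vop\v{e}nka's principle holds.

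\medskip\noindent Part III determines what remains true in the absence of large cardinals.

\bigskip Our starting point is the main theorem of Part III of Kurz and Rosick\'y \cite{KR}. To a functor $T:\Set\to\Set$ they associate a logic $L_T$, whose modal operators are all predicate liftings of finite arity. They show that $L_T$ is strongly complete for global consequence, over any set of variables, provided that $T$ preserves finite sets and weakly preserves cofiltered limits. Their proof uses only cofiltered limits of finite sets. The hypotheses exclude finitely branching Kripke frames, lists, multisets and probability distributions.

\medskip\noindent With finite rules neither hypothesis can simply be deleted, even if we may choose any set of modal operators that separates the elements of $TX$ for finite $X$. For the second hypothesis this is shown by the finite powerset functor \cite{KR}, and for the first by Proposition~\ref{prop:bags}. So we keep the finitary language and admit infinite rules. Once the set of variables is fixed, a set of one-step rules is strongly complete for every functor (Corollary~\ref{cor:ax}). However, the calculus of \cite{KR} is \emph{one} set of rules that works for \emph{all} sets of variables. We determine when this can be achieved.

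\begin{center}\small
\begin{tabular}{lll}
\hline
functors & such a set of rules exists & \\
\hline
all finitary functors & always & \ref{thm:finitary}\\
countable powerset; distributions & iff some cardinal is $\omega_1$-strongly compact & \ref{prop:countable}\\
all accessible functors & iff each $\delta$ has a $\delta$-strongly compact cardinal & \ref{thm:accessible}\\
all set functors & iff Vop\v{e}nka's principle holds & \ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\medskip\noindent The last line is proved by generalising the original theorem. We replace `finite' by `of size less than $\kappa$' in the hypotheses and in the rules. The theorem then holds for every strongly compact $\kappa$, and $\kappa=\omega$ gives back the result of \cite{KR}. Vop\v{e}nka's principle turns out to say precisely that every set functor satisfies the two hypotheses at some such $\kappa$.

\bigskip\noindent\textbf{Further related work.} Kupke, Kurz and Pattinson \cite{KKP} construct ultrafilter extensions of coalgebras, and the proof of Theorem~\ref{thm:kappa} adapts the construction found there and in \cite{KR}. Schr\"oder and Pattinson \cite{SP09} allow functors that do not preserve finite sets. They treat local consequence in countable languages, and assume strong one-step completeness over finite sets as well as weak preservation of limits of surjective $\omega$-cochains of finite sets. In \cite{SP10,Dah}, strong completeness is obtained by constructing a new functor for the given logic, whereas here the functor is fixed. Goldblatt \cite{Gol} uses infinitary deduction for polynomial functors on measurable spaces.

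Makowsky \cite{Mak} proved that Vop\v{e}nka's principle holds if and only if every abstract logic has a compactness cardinal. A similar equivalence is known for implicational classes, see \cite{Ada} and \cite[Chapter 6]{AR}. These results are the model for Theorem~\ref{thm:main}, and they also offer another route to a compactness cardinal for $L_T$ under Vop\v{e}nka's principle. Our contributions to this theme are the preservation property of set functors and the fact that propositional modal logics of set functors already require the full principle.

\section{Introduction to Part I: Logics and Rules}

\noindent We work in G\"odel--Bernays set theory with global choice, so that we can quantify over functors. Throughout, $T$ is a functor $\Set\to\Set$ and $\kappa$ is an infinite cardinal.

\medskip\noindent\textbf{Formulas.} An $n$-ary \emph{modal operator} is a subset $\modop\subseteq T(2^n)$, where $n<\omega$. By the Yoneda lemma this is the same as a predicate lifting. A \emph{signature} is a set $\Lambda$ of modal operators. The signature $\Lambda_T$ of all operators gives the language of $L_T$. The formulas over a set $V$ of variables are
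\[\phi::=p\mid\bot\mid\phi\to\phi\mid\modop(\phi_1,\dots,\phi_n)\qquad(p\in V,\ \modop\in\Lambda).\]
A \emph{model} is a coalgebra $\xi:X\to TX$ together with a valuation $V\to\Pow X$. We write $\sem\phi$ for the set of states satisfying $\phi$, and $\tup{\vec\phi}:X\to 2^n$ for the map recording the truth values of $\phi_1,\dots,\phi_n$. The modal clause is
\[x\Vdash\modop(\vec\phi)\iff\tp_x(\vec\phi)\in\modop,\qquad\text{where }\ \tp_x(\vec\phi)=T\tup{\vec\phi}(\xi(x)).\]
We call $\tp_x(\vec\phi)$ the \emph{type} of $\vec\phi$ at $x$. Truth is invariant under coalgebra morphisms that respect the valuations, and in particular under coproduct injections.

A formula of \emph{rank 1} over a set $W$ of variables is a Boolean combination of formulas $\modop(\vec a)$ with propositional $a_i$. It can be evaluated at $t\in T(2^W)$ by putting $t\Vdash\modop(\vec a)$ iff $T\tup{\vec a}(t)\in\modop$. A substitution $\sigma$ defined on $W$ induces a map $\tup\sigma:X\to2^W$ in every model. Functoriality gives, for $\alpha$ of rank 1,
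\begin{equation}\label{eq:subst}
x\Vdash\alpha\sigma\iff T\tup\sigma(\xi(x))\Vdash\alpha .
\end{equation}

The empty signature is strongly complete for trivial reasons, so negative results need a condition of expressiveness. We call $\Lambda$ \emph{separating} if, for each $n$, any two elements of $T(2^n)$ are distinguished by a $\Lambda$-formula of rank 1 in $p_1,\dots,p_n$. Clearly $\Lambda_T$ is separating. For $t\in T(2^n)$, let $\Delta_t(\vec\phi)$ be the set of all $\alpha[\vec\phi/\vec p\,]$ with $\alpha$ of rank 1 and $t\Vdash\alpha$. If $\Lambda$ is separating, then
\begin{equation}\label{eq:type}
x\Vdash\Delta_t(\vec\phi)\iff\tp_x(\vec\phi)=t .
\end{equation}

\medskip\noindent\textbf{Consequence.} We write $\Gamma\models\phi$ if $\phi$ holds everywhere in each model in which $\Gamma$ holds everywhere. A set of formulas is \emph{satisfiable} if it holds at some state of some model.

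\begin{definition}[compactness]
A signature is \emph{$\kappa$-compact} if $\Gamma\models\phi$ implies $\Gamma_0\models\phi$ for some $\Gamma_0\subseteq\Gamma$ with $|\Gamma_0|<\kappa$. It is \emph{locally $\kappa$-compact} if every unsatisfiable set has an unsatisfiable subset of size less than $\kappa$. Both conditions refer to all sets of variables.
\end{definition}

\begin{rem}\label{rem:basic}\hfill
\begin{enumerate}[(1)]
\item A set $\Phi$ is unsatisfiable iff $\{q\to\phi\mid\phi\in\Phi\}\models\neg q$, where $q$ is fresh. Thus global consequence determines local consequence, and $\kappa$-compactness implies local $\kappa$-compactness.
\item If $T$ preserves finite sets and $\Lambda$ is separating, then every subset of $T(2^n)$ is defined by a single $\Lambda$-formula of rank 1. So $\Lambda$ and $\Lambda_T$ have the same compactness properties.
\end{enumerate}
\end{rem}

\noindent\textbf{Rules.} We use the one-step rules of Pattinson \cite{Pat} and Schr\"oder \cite{Sch}, without the requirement that they be finite. A \emph{clause} is a set of formulas. It holds in a model if every state satisfies at least one of its members. We identify $\phi$ with $\{\phi\}$. For a set $\acal$ of propositional clauses over $W$, let $[\acal]\subseteq2^W$ be the set of truth assignments satisfying all of them.

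\begin{definition}[the calculus $\Cal_\kappa(\Lambda)$]
The rules of $\Cal_\kappa(\Lambda)$ have the form $\acal/C$, where $\acal$ is a set of propositional clauses over some $W$ and one of the following holds.
\begin{itemize}
\item[(P)] $C$ is a propositional clause over $W$, and every element of $[\acal]$ satisfies a member of $C$.
\item[(M)] $C$ is a clause of rank 1 formulas over $W$, and every element in the image of $T[\acal]\to T(2^W)$ satisfies a member of $C$.
\end{itemize}
We require that $W$, $\acal$ and all clauses have size less than $\kappa$. We write $\Gamma\vdash_\kappa\phi$ if $\phi$ has a well-founded derivation from members of $\Gamma$ by substitution instances of these rules.

The calculus is \emph{strongly complete} if $\Gamma\models\phi$ implies $\Gamma\vdash_\kappa\phi$ over all sets of variables. The signature $\Lambda$ is \emph{axiomatisable} if this is so for some $\kappa$.
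\end{definition}

\noindent Up to renaming of variables, $\Cal_\kappa(\Lambda)$ is a set of rules.

\begin{rem}\label{rem:omega}
If finite clauses are read as disjunctions, $\Cal_\omega(\Lambda_T)$ is equivalent to the calculus of $L_T$ in \cite{KR}; compare \cite{Sch}. The latter consists of Boolean reasoning, congruence and the valid equations of rank 1, and these are instances of (P) and (M). Conversely, consider a finite rule $\acal/C$ of kind (M). If $[\acal]$ is empty, the premises are contradictory. Otherwise let $\rho$ be a propositional substitution that retracts $2^W$ onto $[\acal]$. Then $\bigvee C\rho$ is a valid formula of rank 1, and $\acal$ implies each $p\leftrightarrow p\rho$. Congruence yields $\bigvee C$.
\end{rem}

\section{Completeness of One-Step Rules}

\noindent The first theorem makes no assumption on $T$. Its proof is Schr\"oder's finite model construction \cite{Sch}, carried out on an infinite set of formulas.

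\begin{thm}\label{thm:onestep}
For every set functor and every signature, $\Cal_\kappa(\Lambda)$ is sound. If $\Gamma\models\phi$, and the set $\Sigma$ of subformulas of $\Gamma\cup\{\phi\}$ satisfies $2^{|\Sigma|}<\kappa$, then $\Gamma\vdash_\kappa\phi$.
\end{thm}

\begin{proof}
If the premises $\acal\sigma$ hold in a model, then $\tup\sigma$ factors through $[\acal]$. This gives soundness of (P) and, by \eqref{eq:subst}, of (M).

For completeness, let $W=\{p_\psi\mid\psi\in\Sigma\}$ and let $\sigma$ substitute $\psi$ for $p_\psi$. For $x\in2^W$ let $C_x$ be the clause of all literals false under $x$. Every assignment other than $x$ satisfies $C_x$. Put
\[X=\{x\in2^W\mid C_x\sigma\text{ is not derivable from }\Gamma\},\qquad\acal=\{C_x\mid x\notin X\}.\]
Then $[\acal]=X$, and all clauses in $\acal\sigma$ are derivable. Since (P) includes weakening, we have:
\begin{equation}\label{eq:weak}
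\text{if $x\in X$ and $C\subseteq C_x$, then $C\sigma$ is not derivable.}
\end{equation}

Let $x\in X$. By \eqref{eq:weak}, $x(p_\gamma)=1$ for $\gamma\in\Gamma$. Moreover, $\psi\mapsto x(p_\psi)$ respects $\bot$ and $\to$ on $\Sigma$. Indeed, a violation would give a set $C\subseteq C_x$ of at most three literals for which $C\sigma$ is an instance of a tautology.

Let $D_x$ contain, for each $\psi=\modop(\psi_1,\dots,\psi_n)$ in $\Sigma$, the formula $\modop(p_{\psi_1},\dots,p_{\psi_n})$ if $x(p_\psi)=0$, and its negation if $x(p_\psi)=1$. By \eqref{eq:weak}, $D_x\sigma$ is not derivable, so $\acal/D_x$ is not a rule of kind (M). Hence we can choose $\xi(x)\in TX$ whose image in $T(2^W)$ falsifies every member of $D_x$.

Make a variable $q\in\Sigma$ true at $x$ iff $x(p_q)=1$. By induction on $\psi\in\Sigma$, we have $x\Vdash\psi$ iff $x(p_\psi)=1$. In the modal step, the induction hypothesis says that $\tup{\psi_1,\dots,\psi_n}$ is the restriction of $\tup{p_{\psi_1},\dots,p_{\psi_n}}$ to $X$, and the choice of $\xi(x)$ applies. Thus $\Gamma$ holds everywhere in $X$, and therefore so does $\phi$. This means that $\acal/\{p_\phi\}$ is a rule of kind (P), and $\phi$ is derivable. All rules considered obey the size restriction, because $2^{|\Sigma|}<\kappa$.
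\end{proof}

\begin{cor}\label{cor:ax}
Let $T$ and $\Lambda$ be arbitrary.
\begin{enumerate}[\em(1)]
\item If $\kappa>2^{|V|+|\Lambda|+\aleph_0}$, then $\Cal_\kappa(\Lambda)$ is strongly complete for formulas over $V$.
\item If $\Lambda$ is $\kappa$-compact, then $\Cal_{(2^\kappa)^+}(\Lambda)$ is strongly complete. If in addition $\kappa$ is $\omega$ or a strong limit, then $\Cal_\kappa(\Lambda)$ is strongly complete.
\item $\Lambda$ is axiomatisable iff it is $\kappa$-compact for some $\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Items (1) and (2) follow by counting subformulas. For the remaining direction of (3) we may take $\kappa$ regular. A well-founded derivation whose inferences have fewer than $\kappa$ premises then has fewer than $\kappa$ leaves.
\end{proof}

\noindent The last argument applies to any set of rules. So axiomatisability does not depend on our choice of calculus: if some set of rules is sound and strongly complete, then so is some set of one-step rules.

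Recall that $T$ is \emph{finitary} if every element of $TX$ has the form $Tg(s)$ with $n<\omega$, $s\in Tn$ and $g:n\to X$.

\begin{thm}\label{thm:finitary}
Let $T$ be finitary and $\lambda=\aleph_0+\sum_{n<\omega}|Tn|$. Then $\Lambda_T$ is $\lambda^+$-compact, and hence axiomatisable.
\end{thm}

\begin{proof}
By a tree we mean a non-empty prefix-closed set $\tau\subseteq\omega^{<\omega}$ in which each node $w$ carries a label $(n_w,s_w)$ with $s_w\in Tn_w$, and has exactly the children $wi$ for $i<n_w$. A tree is a coalgebra via $w\mapsto T(i\mapsto wi)(s_w)$. By unravelling, every state of every coalgebra is the image of the root of a tree under a coalgebra morphism. So consequence can be tested at the roots of trees.

Suppose $\Gamma\models\phi$, and fix a tree $\tau$. The truth of a formula of modal depth $m$ at $w$ depends only on the labels, and on the values of its variables, at the finitely many nodes of length at most $|w|+m$. The space $2^{\tau\times V}$ of valuations is compact. Hence there are a finite $\Gamma_\tau\subseteq\Gamma$ and $d_\tau<\omega$ such that no valuation makes $\phi$ false at the root and $\Gamma_\tau$ true at all nodes of length at most $d_\tau$.

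Let $e_\tau$ be $d_\tau$ plus the largest modal depth in $\Gamma_\tau\cup\{\phi\}$. The same $\Gamma_\tau$ works for every tree that agrees with $\tau$ up to length $e_\tau$. There are at most $\lambda$ pairs $(e_\tau,\tau{\restriction}e_\tau)$. Choose one tree $\tau$ for each pair, and let $\Gamma_0$ be the union of the corresponding sets $\Gamma_\tau$. Then $|\Gamma_0|\le\lambda$ and $\Gamma_0\models\phi$.
\end{proof}

\noindent The bound is optimal. For the constant functor with infinite value $K$, the negations of the nullary operators $\{k\}$, $k\in K$, form an unsatisfiable set with no unsatisfiable proper subset.

Next we show that infinite rules cannot be avoided by a good choice of signature. Let $\bcal X$ be the set of non-empty finite multisets over $X$. The functor $\bcal$ weakly preserves all cofiltered limits. Indeed, the members of a compatible family have a common size $n$. Their enumerations by $n$-tuples form a cofiltered system of non-empty finite sets, which has a non-empty limit.

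\begin{prop}\label{prop:bags}
Let $T=\bcal\times R$, where $R$ is a functor with $R\emptyset\ne\emptyset$; for example, $T=\bcal$. No separating signature for $T$ is locally $\omega$-compact.
\end{prop}

\begin{proof}
For each $k$ choose a permutation $\rho_k$ of $2^k$ with a single orbit, and propositional formulas $\vec a_k$ in $p_1,\dots,p_k$ with $\tup{\vec a_k}=\rho_k$. Let $\Phi_k$ consist of all $\alpha\leftrightarrow\alpha[\vec a_k/\vec p\,]$ with $\alpha$ of rank 1 in $p_1,\dots,p_k$. By \eqref{eq:subst} and separation, $x\Vdash\Phi_k$ iff $T\rho_k$ fixes $\tp_x(p_1,\dots,p_k)$. In that case $2^k$ divides the size of the multiset in $\xi(x)$. So $\bigcup_k\Phi_k$ is unsatisfiable.

On the other hand, take $X=2^m$ and let $p_1,\dots,p_m$ be the coordinates. Let $\xi$ have constant value $(b,c)$, where $b$ contains each element of $X$ once and $c$ comes from $R\emptyset$. This model satisfies $\Phi_k$ for all $k\le m$.
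\end{proof}

\section{Introduction to Part II: Large Cardinals and Rigid Graphs}

\noindent We first state the hypotheses of \cite{KR} for an arbitrary cardinal.

\begin{definition}
A functor $T$ satisfies \KR{\kappa} if
\begin{enumerate}[(a)]
\item $|TX|<\kappa$ whenever $0<|X|<\kappa$, and
\item $T(\lim X_i)\to\lim TX_i$ is surjective for every inverse system of non-empty sets of size less than $\kappa$, indexed by a $\kappa$-directed poset.
\end{enumerate}
\end{definition}

\noindent The hypotheses of \cite{KR} imply \KR{\omega}.

\medskip\noindent\textbf{Large cardinals.} Following Bagaria and Magidor \cite{BM}, we call $\kappa$ \emph{$\delta$-strongly compact} if every proper $\kappa$-complete filter on a set extends to a $\delta$-complete ultrafilter. Every larger cardinal then has the same property. A regular $\kappa$ is \emph{strongly compact} if it is $\kappa$-strongly compact. We include $\kappa=\omega$. Strongly compact cardinals are strong limits.

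\emph{Vop\v{e}nka's principle} states that in every proper class of structures for a common language, some member embeds elementarily into another. Given a class $A$, a cardinal $\kappa$ is \emph{$A$-extendible} if for each $\lambda>\kappa$ there is an elementary embedding
\begin{equation}\label{eq:j}
j:(V_\lambda,\in,A\cap V_\lambda)\to(V_\theta,\in,A\cap V_\theta)
\end{equation}
with critical point $\kappa$ and $j(\kappa)>\lambda$. Here the $V_\lambda$ are the stages of the cumulative hierarchy. Vop\v{e}nka's principle holds iff for every class $A$ there is an $A$-extendible cardinal \cite[Theorem 6]{Ham}. Such cardinals are supercompact, and hence strongly compact.

\medskip\noindent\textbf{Graphs.} A \emph{graph} is a set $G$ with a set $E_G$ of two-element subsets. A class of graphs is \emph{rigid} if the only homomorphisms between its members are identities. We use two facts.
\begin{itemize}
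\item[(G1)] There are rigid graphs of arbitrarily large size \cite{VPH}.
\item[(G2)] If Vop\v{e}nka's principle fails, there is a rigid proper class of graphs \cite[Chapter 6]{AR}.
\end{itemize}
Both are usually stated for directed graphs. They transfer to our graphs along a full embedding, see \cite{PT}. An infinite rigid graph has no isolated vertices.

\section{Compactness from Preservation Properties}

\noindent By Remark~\ref{rem:omega}, the case $\kappa=\omega$ of the next theorem gives the theorem of Kurz and Rosick\'y.

\begin{thm}\label{thm:kappa}
If $\kappa$ is strongly compact and $T$ satisfies \KR{\kappa}, then $\Cal_\kappa(\Lambda_T)$ is sound and strongly complete.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:ax} it suffices to prove $\kappa$-compactness. Suppose that for each $s\subseteq\Gamma$ with $|s|<\kappa$ there is a model $X_s$ in which $s$ holds everywhere and $\phi$ fails somewhere. Let $(X,\xi)$ be the coproduct of these models. Call the sets $\bigcup_{s'\supseteq s}X_{s'}$ \emph{tails}. They generate a proper $\kappa$-complete filter $F$. Since tails are subcoalgebras,
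\begin{equation}\label{eq:tail}
\text{if $f,g:X\to Z$ agree on a tail, then so do $Tf\circ\xi$ and $Tg\circ\xi$.}
\end{equation}

Let $Y$ be the set of $\kappa$-complete ultrafilters extending $F$. The partitions $\pi$ of $X$ into fewer than $\kappa$ blocks are $\kappa$-directed under refinement, because $\kappa$ is a regular strong limit. Let $Y_\pi$ be the set of blocks of $\pi$ that meet every tail. By $\kappa$-completeness, $\bigcup Y_\pi\in F$. Each $u\in Y$ contains exactly one block of each $\pi$, and this block lies in $Y_\pi$. Conversely, a compatible choice of blocks from the $Y_\pi$ generates an element of $Y$. So $Y=\lim Y_\pi$.

Choose maps $r_\pi:X\to Y_\pi$ that send each point of $\bigcup Y_\pi$ to its block. Fix $u\in Y$. As $|TY_\pi|<\kappa$, the map $Tr_\pi\circ\xi$ has a constant value $t_\pi$ on some member of $u$. If $\pi'$ refines $\pi$, with connecting map $c:Y_{\pi'}\to Y_\pi$, then $c\circ r_{\pi'}$ and $r_\pi$ agree on a tail. By \eqref{eq:tail}, $Tc(t_{\pi'})=t_\pi$. So we can choose $\zeta(u)\in TY$ projecting to every $t_\pi$. Make $p$ true at $u$ iff $\sem p^X\in u$.

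We claim that $u\Vdash\psi$ in $(Y,\zeta)$ iff $\sem\psi^X\in u$. Only the inductive step for $\psi=\modop(\vec\chi)$ needs an argument. Let $\pi$ be the partition into the non-empty fibres of $\tup{\vec\chi}^X$, and let $v:Y_\pi\to2^n$ give the value on each block. By induction, $\tup{\vec\chi}^Y$ is the projection $Y\to Y_\pi$ followed by $v$. So $\tp_u(\vec\chi)=Tv(t_\pi)$. Also $v\circ r_\pi$ agrees with $\tup{\vec\chi}^X$ on a tail. By \eqref{eq:tail}, $\tp_x(\vec\chi)=Tv(t_\pi)$ for all $x$ in some member of $u$. This proves the claim.

For $\gamma\in\Gamma$ the set $\sem\gamma^X$ contains a tail, so $\Gamma$ holds everywhere in $Y$. The set $\sem{\neg\phi}^X$ meets every tail, so by strong compactness it belongs to some $u\in Y$. Hence $\Gamma\not\models\phi$.
\end{proof}

\noindent Under Vop\v{e}nka's principle the hypotheses are automatic. Raptis and Rosick\'y \cite{RR} make such an observation about size conditions like (a).

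\begin{prop}\label{prop:vp}
If Vop\v{e}nka's principle holds, then every set functor satisfies \KR{\kappa} for some strongly compact $\kappa$.
\end{prop}

\begin{proof}
Let $A$ consist of the triples $(0,X,TX)$ and $(1,f,Tf)$, where maps are coded together with their domain and codomain. Let $\kappa$ be $A$-extendible. Below, $\lambda>\kappa$ is a limit ordinal such that $V_\lambda$ contains the data at hand, and $j$ is as in \eqref{eq:j}. Recall that $j$ fixes $V_\kappa$ pointwise.

Let $X\in V_\kappa$. Then $(0,X,j(TX))\in A$, so $j(TX)=TX$. This set has rank below $\lambda<j(\kappa)$. By elementarity $TX\in V_\kappa$, which proves (a).

For (b), let $D$ be an inverse system as in the definition, with sets $X_i$ and maps $f_{ik}:X_k\to X_i$. Let $t=(t_i)_{i\in I}\in\lim TX_i$. We may assume that all $X_i$ lie in $V_\kappa$ and that the underlying set of $I$ is an ordinal below $\lambda$. Then $j$ fixes all $X_i$, $f_{ik}$ and $t_i$.

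By elementarity, $j(D)$ is an inverse system over the $j(\kappa)$-directed poset $j(I)$. Since $j$ respects $A$, the family $j(t)$ is compatible with respect to $T$ itself. As $|I|<j(\kappa)$, the elements $j(i)$ have an upper bound $*$ in $j(I)$. The connecting maps
\[g_i:j(D)_*\to j(D)_{j(i)}=X_i\]
form a cone over $D$, and $Tg_i(j(t)_*)=j(t)_{j(i)}=t_i$. If $g:j(D)_*\to\lim X_i$ is the induced map, then $Tg(j(t)_*)$ is a preimage of $t$.
\end{proof}

\noindent Less is needed if $T$ is \emph{accessible}. This means that there is an infinite cardinal $\mu$ such that, for non-empty $X$, every element of $TX$ has the form $Tg(t)$ with $t\in T\mu$ and $g:\mu\to X$.

\begin{prop}\label{prop:acc}
Let $T$ and $\mu$ be as above, and let $\delta>\mu+|T\mu|$. If $\kappa$ is regular and $\delta$-strongly compact, then $\Lambda_T$ is $\kappa$-compact.
\end{prop}

\begin{proof}
Take models $(X_s,\xi_s)$ as in the proof of Theorem~\ref{thm:kappa}. Let $U$ be a $\delta$-complete ultrafilter on the set of indices containing all sets $\{s'\mid s'\supseteq s\}$. Let $Y$ be the ultraproduct of the sets $X_s$, with the usual valuation. For $y\in Y$ choose a representative $(x_s)$ and write $\xi_s(x_s)=Tg_s(t_s)$. The $t_s\in T\mu$ have a constant value $t$ on a member of $U$. Let $g:\mu\to Y$ send $\alpha$ to the class of $(g_s(\alpha))_s$, and put $\zeta(y)=Tg(t)$.

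By induction, $y\Vdash\psi$ iff $x_s\Vdash\psi$ for $U$-almost all $s$. For $\psi=\modop(\vec\chi)$, the induction hypothesis and $\mu<\delta$ give $\tup{\vec\chi}\circ g=\tup{\vec\chi}\circ g_s$ for almost all $s$. Hence $\tp_y(\vec\chi)=\tp_{x_s}(\vec\chi)$ for almost all $s$. It follows that $\Gamma$ holds everywhere in $Y$ and that $\phi$ fails somewhere.
\end{proof}

\section{Coding Graphs by Neighbourhoods}

\noindent We now show that these large cardinals are necessary. Let $\hcal=2^{2^-}$ be the neighbourhood functor, so that $\hcal g(N)=\{a\mid g^{-1}a\in N\}$. Its subfunctors preserve finite sets. They have an operator $\Box$ with $x\Vdash\Box\phi$ iff $\sem\phi\in\xi(x)$.

For a graph $H$ we have $E_H\in\hcal H$. So a class $\kcal$ of graphs generates a subfunctor
\[T_\kcal X=\{\hcal g(E_H)\mid H\in\kcal,\ g:H\to X\text{ any map}\}\subseteq\hcal X.\]
A \emph{copy} of a graph $G$ in $N\in\hcal X$ is a family $(a_v)_{v\in G}$ of subsets of $X$ such that $a_v\notin N$ for all vertices $v$, and $a_u\cup a_v\in N$ for all edges $\{u,v\}$.

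\begin{lem}\label{lem:copy}
Let $G$ have no isolated vertices, and let $(a_v)$ be a copy of $G$ in $\hcal g(E_H)$. Then each $g^{-1}a_v$ is a singleton $\{e(v)\}$, and $e:G\to H$ is a homomorphism.
\end{lem}

\begin{proof}
For an edge $\{u,v\}$, the set $g^{-1}a_u\cup g^{-1}a_v$ is an edge of $H$, while neither $g^{-1}a_u$ nor $g^{-1}a_v$ is one. So these are the two singletons contained in that edge.
\end{proof}

\noindent We can now prove the main theorem.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[\em(1)]
\item Vop\v{e}nka's principle.
\item Every set functor satisfies \KR{\kappa} for some strongly compact $\kappa$.
\item For every set functor $T$, some $\Cal_\kappa(\Lambda_T)$ is sound and strongly complete.
\item Every set functor that preserves finite sets has an axiomatisable separating signature.
\item Every set functor that weakly preserves cofiltered limits of finite sets has an axiomatisable separating signature.
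\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:vp} and Theorem~\ref{thm:kappa} give $(1)\Rightarrow(2)\Rightarrow(3)$, and (3) implies (4) and (5). Assume that (1) fails. We refute (4) and (5).

By (G2) there is a rigid proper class $\rcal$ of infinite graphs. Its members are pairwise non-isomorphic, so their sizes are unbounded. Let $\kcal$ be the class of graphs that receive no homomorphism from a member of $\rcal$. Lemma~\ref{lem:copy} gives:
\begin{itemize}
\item[(i)] No element of any $T_\kcal X$ contains a copy of a member of $\rcal$.
\end{itemize}
For $G\in\rcal$ and $s\subsetneq G$, let $E_s$ be the set of edges contained in $s$. Then:
\begin{itemize}
\item[(ii)] $E_s\in T_\kcal X$ for every set $X\supseteq G$.
\end{itemize}
Indeed, a homomorphism from $G'\in\rcal$ to $(X,E_s)$ would have its image in $s$, since $G'$ has no isolated vertices. It would thus give a non-surjective homomorphism $G'\to G$, contradicting rigidity. So $(X,E_s)\in\kcal$.

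\medskip\noindent\emph{Failure of (4).} Take $T=T_\kcal$. Given $\kappa$, choose $G\in\rcal$ with $|G|\ge\kappa$ and consider
\[\{\neg\Box q_v\mid v\in G\}\cup\{\Box(q_u\vee q_v)\mid\{u,v\}\in E_G\}.\]
By (i) this set is unsatisfiable. A subset of size less than $\kappa$ mentions only the vertices in some $s\subsetneq G$. By (ii) it is satisfied in the coalgebra on $G$ with constant value $E_s$, if $q_v$ is true exactly at $v$. So $\Lambda_T$ is not locally $\kappa$-compact for any $\kappa$. By Remark~\ref{rem:basic} and Corollary~\ref{cor:ax}, no separating signature is axiomatisable.

\medskip\noindent\emph{Failure of (5).} Let $\fcal\subseteq\hcal$ be the functor of filters, including the improper ones. Regard the covariant powerset functor $\Pow$ as the subfunctor of principal filters. Put
\[T=\bcal\times\bigl((\Pow\times\hcal)\cup(\fcal\times T_\kcal)\bigr),\]
where the union is taken inside $\fcal\times\hcal$. On finite sets $T$ agrees with its subfunctor $\bcal\times\Pow\times\hcal$. So $T$ weakly preserves cofiltered limits of finite sets if these three factors do. For $\bcal$ this was shown above. A compatible family of subsets of the finite sets $X_i$ has surjective connecting maps, so its limit projects onto each member. A compatible family in the $\hcal X_i$ is a subset of $\operatorname{colim}2^{X_i}$. By Stone duality this colimit embeds into $2^{\lim X_i}$, and the image of the subset is the required element of $\hcal(\lim X_i)$.

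Let $\Lambda$ be a separating signature for $T$ and let $\kappa$ be given. By Proposition~\ref{prop:bags} there is an unsatisfiable set $\Phi$ of $\Lambda$-formulas whose finite subsets are satisfiable. Taking a coproduct, we get a model $M$ in which each finite subset of $\Phi$ holds somewhere. Choose $G\in\rcal$ with $|G|\ge\kappa$, and put $X=M+G+\{r\}$. The sets $\sem\phi^M$, $\phi\in\Phi$, generate a proper filter $N$ on $X$.

For $s\subsetneq G$, extend $M$ to a model on $X$ by giving every new state the value $([r],N,E_s)$, where $[r]$ is the one-element multiset. This value lies in $TX$ by (ii). Let fresh variables $z$ and $q_v$ be true exactly on $M$ and exactly at $v$, respectively. Consider the types
\[t_\phi=\tp_r(z\wedge\phi)\quad(\phi\in\Phi),\qquad t_{uv}=\tp_r(q_u,q_v)\quad(\{u,v\}\in E_s).\]
These do not depend on $s$. Only their third components could do so. But a Boolean combination of $\sem{z\wedge\phi}$ is contained in $M$ or contains $r$, so it is never an edge. Likewise, the only edge among the Boolean combinations of $\{u\}$ and $\{v\}$ is $\{u,v\}$. So we can define
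\[\Psi=\bigcup_{\phi\in\Phi}\Delta_{t_\phi}(z\wedge\phi)\ \cup\bigcup_{\{u,v\}\in E_G}\Delta_{t_{uv}}(q_u,q_v).\]
Every subset of $\Psi$ of size less than $\kappa$ holds at $r$ for a suitable $s$.

Suppose that $\Psi$ holds at a state $y$ of some model, with transition $(b,N_1,N_2)$. By \eqref{eq:type}, the types at $y$ are the $t_\phi$ and the $t_{uv}$. So $N_1$ is a proper filter containing all $\sem{z\wedge\phi}$. These sets have empty intersection, because $\Phi$ is unsatisfiable. Hence $N_1$ is not principal, and the definition of $T$ forces $N_2$ to lie in $T_\kcal$. But the types $t_{uv}$ show that the sets $\sem{q_v}$ form a copy of $G$ in $N_2$, contradicting (i). So $\Lambda$ is not locally $\kappa$-compact for any $\kappa$, and therefore not axiomatisable.
\end{proof}

\noindent For accessible functors we extract ultrafilters from compactness. The idea comes from abstract model theory, see Makowsky and Shelah \cite{MS}. Fix a state $x$ of a coalgebra $(X,\xi)$ and a set $I$. Take as variables all maps $p:I\to\Pow X$. Each $i\in I$ then gives a valuation $p\mapsto p(i)$. Let $\|\phi\|$ be the set of those $i$ for which $x$ satisfies $\phi$ under this valuation. For $f:I\to X$, let $p_f$ be the variable $i\mapsto\{f(i)\}$.

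\begin{lem}\label{lem:ultra}
Let $\Lambda$ be locally $\kappa$-compact and let $F$ be a proper $\kappa$-complete filter on $I$. There are an ultrafilter $U\supseteq F$ and a state $y$ of some model such that, for all $\phi$,
\[y\Vdash\phi\iff\|\phi\|\in U.\]
\end{lem}

\begin{proof}
Every subset of $\{\phi\mid\|\phi\|\in F\}$ of size less than $\kappa$ holds at $x$ under one of the valuations. So the whole set holds at some $y$. If $\|\phi\|=\|\psi\|$, then $y\Vdash\phi\leftrightarrow\psi$. Moreover $\|-\|$ respects the Boolean operations, and every subset of $I$ is $\|p\|$ for some variable $p$. Hence $U=\{\|\phi\|\mid y\Vdash\phi\}$ is as required.
\end{proof}

\begin{thm}\label{thm:accessible}
The following are equivalent.
\begin{enumerate}[\em(1)]
\item For every $\delta$ there is a $\delta$-strongly compact cardinal.
\item $\Lambda_T$ is axiomatisable for every accessible set functor $T$.
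\item Every accessible set functor that preserves finite sets has an axiomatisable separating signature.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:acc}, only $(3)\Rightarrow(1)$ remains. Given $\delta$, use (G1) to choose an infinite rigid graph $G$ with $|G|\ge\delta$. The functor $T=T_{\{G\}}$ is accessible and preserves finite sets. By (3) and Remark~\ref{rem:basic}, $\Lambda_T$ is locally $\kappa$-compact for some $\kappa$.

Let $F$ be a proper $\kappa$-complete filter on a set $I$. Apply Lemma~\ref{lem:ultra} to the coalgebra on $G$ with constant value $E_G$. We obtain $U\supseteq F$ and a state $y$, whose transition has the form $\hcal g(E_G)$. Make $G^I$ a graph by joining $f$ and $f'$ if they are adjacent at every coordinate. This graph has no isolated vertices, and the sets $\sem{p_f}$ form a copy of it in $\hcal g(E_G)$. Lemma~\ref{lem:copy} gives a homomorphism $e:G^I\to G$ with $g^{-1}\sem{p_f}=\{e(f)\}$. Identifying vertices with constant maps, rigidity gives $e(v)=v$ for $v\in G$.

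Let $f\in G^I$, put $v=e(f)$, and choose $f'$ adjacent to $f$. Then $y$ satisfies $\psi=\Box((p_f\wedge p_v)\vee p_{f'})$, since $\{v,e(f')\}$ is an edge. But $\|\psi\|=\{i\mid f(i)=v\}$. So every map $I\to G$ is constant on a member of $U$, and $U$ is $|G|^+$-complete. Thus $\kappa$ is $\delta$-strongly compact.
\end{proof}

\section{Introduction to Part III: Functors with Supports}

\noindent The counterexamples of Part II were built for the purpose. We now turn to a class that contains many of the functors used in practice.

\begin{definition}[natural supports]
A functor $T$ has \emph{natural supports} if there is a natural transformation $\supp:T\to\Pow$ such that each $t\in TX$ lies in the image of $T(\supp t)\to TX$.
\end{definition}

\noindent See Gumm \cite{Gum} for the connection with preservation of preimages and intersections. Constants, the identity, powersets with or without a bound on cardinality, multisets and discrete probability distributions have natural supports. So do arbitrary sums, products and composites of such functors.

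For these functors $\Lambda_T$ contains an operator $\Box$ with
\[x\Vdash\Box\phi\iff\supp\xi(x)\subseteq\sem\phi.\]
From now on $\Box$ denotes this operator and $\Diamond=\neg\Box\neg$. If $T$ is not finitary, then some element has infinite support.

\medskip\noindent\textbf{Regular ultrafilters.} An ultrafilter on an infinite cardinal $\theta$ is \emph{uniform} if all its members have size $\theta$. It is \emph{regular} if it contains sets $A_\alpha$, $\alpha<\theta$, such that each point lies in only finitely many of them. We use the following theorem of Donder \cite{Don}: if no inner model has a measurable cardinal, then every uniform ultrafilter on a singular cardinal is regular. The assumption holds, for example, in the constructible universe.

\section{Strong Completeness without Large Cardinals}

\noindent Large cardinals are already needed for the countable powerset functor and for the functor of countably supported probability distributions. Both are covered by the next proposition.

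\begin{prop}\label{prop:countable}
Let $T$ have natural supports, all countable and not all finite, and let $|T\omega|\le2^{\aleph_0}$. For regular $\kappa$, the signature $\Lambda_T$ is $\kappa$-compact iff $\kappa$ is $\omega_1$-strongly compact.
\end{prop}

\begin{proof}
Every $\omega_1$-complete ultrafilter is $(2^{\aleph_0})^+$-complete, so `if' follows from Proposition~\ref{prop:acc} with $\mu=\omega$.

For `only if', choose $t\in T\omega$ with support $\omega$. Given a proper $\kappa$-complete filter $F$ on $I$, apply Lemma~\ref{lem:ultra} to the coalgebra on $\omega$ with constant value $t$. The state $y$ satisfies $\Diamond p_f$ for all $f\in\omega^I$, and $\Box\neg(p_f\wedge p_g)$ whenever $f$ and $g$ differ modulo $U$. Its transition has countable support, so the ultrapower $\omega^I/U$ is countable. A countably incomplete ultrapower of $\omega$ is uncountable \cite[Section 4.3]{CK}. Hence $U\supseteq F$ is $\omega_1$-complete.
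\end{proof}

\noindent In the absence of large cardinals, local compactness has an exact criterion that applies to all functors. Call a set of formulas \emph{finitely satisfiable at one state} if there is a state of a coalgebra at which each finite subset holds under some valuation.

\begin{thm}\label{thm:gap}
Assume that no inner model has a measurable cardinal. For every set functor and every signature $\Lambda$ the following are equivalent.
\begin{enumerate}[\em(1)]
\item $\Lambda$ is locally $\kappa$-compact for some $\kappa$.
\item Every set of formulas that is finitely satisfiable at one state is satisfiable.
\item $\Lambda$ is locally $(|\Lambda|+\aleph_0)^+$-compact.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\Phi$ be finitely satisfiable at the state $x$ of $(X,\xi)$. Choose a singular $\theta\ge|\Phi|$ of cofinality at least $\kappa$. The subsets of $I=\theta$ with complement of size less than $\theta$ form a $\kappa$-complete filter. Lemma~\ref{lem:ultra} gives a uniform ultrafilter $U$ and a state $y$. By Donder's theorem there are sets $A_\phi\in U$, $\phi\in\Phi$, such that each $\Phi_i=\{\phi\mid i\in A_\phi\}$ is finite.

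Choose a valuation $h_i$ under which $x$ satisfies $\Phi_i$. Let $\sigma$ replace each variable $q$ of $\Phi$ by the variable $i\mapsto h_i(q)$. Then $\|\phi\sigma\|\supseteq A_\phi$, so $y\Vdash\Phi\sigma$. Hence $\Phi$ holds at $y$ under the valuation $q\mapsto\sem{q\sigma}$.

$(2)\Rightarrow(3)$. Let $\Phi$ be unsatisfiable. Up to bijective renaming of variables, it has at most $|\Lambda|+\aleph_0$ finite subsets. Let $\Phi_0\subseteq\Phi$ be the union of a set of representatives. Satisfiability at a given state is invariant under renaming. So if $\Phi_0$ were satisfiable, $\Phi$ would be finitely satisfiable at one state, contradicting (2).

$(3)\Rightarrow(1)$ is trivial.
\end{proof}

\noindent For functors with natural supports we obtain a complete classification. Without large cardinals, the only axiomatisable cases are those of Theorem~\ref{thm:finitary} and of Theorem~\ref{thm:kappa} with $\kappa=\omega$.

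\begin{thm}\label{thm:dichotomy}
Assume that no inner model has a measurable cardinal, and let $T$ have natural supports. Then $\Lambda_T$ is axiomatisable if and only if $T$ is finitary or satisfies \KR{\omega}.
\end{thm}

\begin{proof}
It remains to prove `only if'. Suppose that $\Lambda_T$ is axiomatisable and $T$ is not finitary. Then condition (2) of Theorem~\ref{thm:gap} holds.

\emph{Every non-empty set $M$ is the support of an element of $TM$.} The set
\[\{\Diamond p_m\mid m\in M\}\cup\{\Box\neg(p_m\wedge p_{m'})\mid m\ne m'\}\]
is finitely satisfiable at any state whose transition has infinite support. So it is satisfiable, and some $t\in TY$ has support of size at least $|M|$. If $f:Y\to M$ maps $\supp t$ onto $M$, then $Tf(t)$ has support $M$.

\emph{$\Lambda_T$ is locally $\omega$-compact.} Let all finite subsets of $\Phi$ be satisfiable, and let $M$ be a model in which each of them holds somewhere. Add a new state $r$ whose transition has support $M$. For a fresh variable $q$, the set $\{\Diamond q\}\cup\{\Box(q\to\phi)\mid\phi\in\Phi\}$ is finitely satisfiable at $r$: make $q$ true at just one suitable state of $M$. So this set is satisfiable, and hence so is $\Phi$.

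\emph{Condition (a).} Every $t\in T(2^n)$ occurs as a type of $p_1,\dots,p_n$, namely in the coalgebra on $2^n$ with constant value $t$. So the set of all $\neg\{t\}(p_1,\dots,p_n)$ is unsatisfiable, while its proper subsets are satisfiable. By compactness $T(2^n)$ is finite. Every non-empty finite set is a retract of some $2^n$, and (a) follows.

\emph{Condition (b).} Let $f_{ik}:X_k\to X_i$ be a directed inverse system of non-empty finite sets, with limit $\pi_i:Z\to X_i$, and let $(t_i)\in\lim TX_i$. Choose injections $e_i:X_i\to2^{n_i}$ and disjoint tuples $\vec p_i$ of $n_i$ variables. For $i\le k$, let $\gamma_{ik}$ be a propositional formula saying that $(\vec p_i,\vec p_k)$ has the value $(e_if_{ik}(a),e_k(a))$ for some $a\in X_k$. Let $\Phi$ consist of all formulas
\[\Box\gamma_{ik}\qquad\text{and}\qquad\{Te_i(t_i)\}(\vec p_i).\]
A finite subset of $\Phi$ involves only indices below some $l$. It holds in the coalgebra on $X_l$ with constant value $t_l$, if we put $\tup{\vec p_i}=e_if_{il}$. By compactness, $\Phi$ holds at a state $y$ of some model $(Y,\zeta)$.

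Let $S=\supp\zeta(y)$ and choose a preimage $s\in TS$ of $\zeta(y)$. All $\gamma_{ik}$ hold on $S$. So there is $g:S\to Z$ such that $e_i\pi_ig$ is the restriction of $\tup{\vec p_i}$ to $S$. Hence $T(e_i\pi_ig)(s)=\tp_y(\vec p_i)=Te_i(t_i)$. As $e_i$ is a split monomorphism, $Te_i$ is injective. So $Tg(s)\in TZ$ projects to every $t_i$.
\end{proof}

\begin{example}
The assumption on supports cannot be dropped. The functor $T=\mathbb N\times\hcal$ is not finitary and does not satisfy \KR{\omega}, yet $\Lambda_T$ is $\omega_1$-compact. Write $[n]$ for the nullary operator testing the first component, and $\bigcirc$ for the neighbourhood operator. Add to $\Cal_\omega(\Lambda_T)$ the sound rule that infers $\phi$ from all $[n]\to\phi$.

Let $A$ be the Lindenbaum algebra of $\Gamma$ in this calculus, and let $X$ be the set of its ultrafilters that contain some $[n]$. By the new rule, the Stone map $a\mapsto\hat a\subseteq X$ is injective. For $[n]\in u$ put $\xi(u)=(n,\{\hat a\mid{\bigcirc}a\in u\})$. Given $[n]$, every formula $\modop(\vec\psi)$ is provably equivalent to a Boolean combination of formulas ${\bigcirc}\chi$, with each $\chi$ a Boolean combination of the $\psi_i$. So induction gives $\sem\psi=\hat\psi$ under the canonical valuation. The calculus is therefore strongly complete, and its derivations are countable.
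\end{example}

\section{Conclusion}

\noindent\textbf{Summary.} The strong completeness theorem of \cite{KR} is the case $\kappa=\omega$ of Theorem~\ref{thm:kappa}. One-step rules are strongly complete for every set functor, and the only question is whether their size can be bounded independently of the number of variables. For finitary functors it can. For all functors it can exactly if Vop\v{e}nka's principle holds, and this is unaffected by the choice of a separating signature or of another kind of rule. If no inner model has a measurable cardinal, then the functors with natural supports for which $L_T$ admits such a bound are the finitary ones and those satisfying \KR{\omega}.

\medskip\noindent\textbf{Further work.} For functors without natural supports, the criterion of Theorem~\ref{thm:gap} concerns local consequence only, and we have no corresponding criterion for global consequence. We also do not know whether Theorem~\ref{thm:main}(5) remains equivalent to Vop\v{e}nka's principle if it is restricted to functors that weakly preserve all cofiltered limits.

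\end{document}
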